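\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{The reversal distance and the median of random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of cycles in the breakpoint graph of a random permutation is well understood. Several hard genome rearrangement problems, however, ask for the \emph{largest} number of cycles among exponentially many breakpoint graphs. We determine such a maximum asymptotically and draw two consequences. First, the reversal distance of a random unsigned permutation of $n$ elements is $n-(1+o(1))\,n/\log_2 n$. Second, for both the double cut-and-join distance and the signed reversal distance, the median score of three random signed permutations is $2n-\Theta(n/\log n)$, and with probability tending to $1$, every median is at distance at least $n/40$ from each of the three. Medians therefore do not ``seek the corners'' for these distances, in contrast with the conjecture of Haghighi and Sankoff for the breakpoint distance.
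\end{abstract}

\section{Introduction}

Two genomes with the same genes can be compared by counting the rearrangements needed to turn one into the other. For some operations, this number is governed by the cycles of a single \emph{breakpoint graph}. This is so for reversals on signed permutations~\cite{HP} and for the double cut-and-join (DCJ) operation~\cite{YAF}. The distribution of the number of cycles was found by Doignon and Labarre~\cite{DL} in the unsigned case and by Grusea and Labarre~\cite{GL} in the signed case. In both cases, its mean and variance are of order $\log n$.

Grusea and Labarre also asked how well this distribution describes those of harder distances. They observed that it gives a poor picture of the \emph{unsigned reversal distance}, which is NP-hard to compute~\cite{Cap}. That distance depends on the best of $2^n$ breakpoint graphs, one for each choice of signs. Its typical value was first investigated by Kececioglu and Sankoff~\cite{KS}, and Bafna and Pevzner~\cite{BP} proved that its mean is at least $n-O(n/\log n)$. We know of no earlier determination of the second-order term.

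A similar difficulty arises for \emph{medians}. A median of three genomes minimises the sum of the distances to them, and serves as an estimate of their common ancestor. Finding one is NP-hard for signed reversals and for DCJ~\cite{CapMed,TZS}. Haghighi and Sankoff~\cite{HS} conjectured that, for the breakpoint distance, medians of random genomes ``seek the corners'': they tend to lie within $o(n)$ of one input, and so carry almost no information about the others. The leading term of the breakpoint median score was then obtained in~\cite{JJS}. For distances based on cycles, a first moment argument shows that the inputs themselves have optimal score up to $o(n)$. An argument of this kind was given by Gurau, Joos and Sudakov~\cite{GJS} in the language of random tensors. It does not locate the medians, whose position depends on the next term.

In this work, we show that the reversal distance of a random unsigned permutation is
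\[
n-(1+o(1))\frac{n}{\log_2 n}
\]
(Theorem~\ref{thm:rd}). We also show that DCJ and signed reversal medians of any fixed number $r\ge3$ of random genomes improve on the inputs by $\Theta(n/\log n)$, and that all of them are at linear distance from every input (Theorem~\ref{thm:median}). Both results rest on Theorem~\ref{thm:main}, which says that $N$ binary choices in a random breakpoint graph can produce $(1+o(1))N/\log_2N$ cycles and no more.

The proof compares a random instance with one in which a solution has been planted, an approach familiar from random constraint satisfaction~\cite{AC}. It then uses concentration to turn a small probability into a large one, following Frieze~\cite{Fr}. The main work is to make the comparison precise enough, which we do by planting cycles of increasing lengths and treating them one at a time.

\section{Notations and definitions}

Logarithms without a subscript are natural. An event holds \emph{with overwhelming probability} if it fails with probability $O(N^{-C})$ for every constant $C$, where $N$ is the size parameter. We always assume $N$ to be large.

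The union of two perfect matchings $\delta,\delta'$ of the same set is a collection of alternating cycles, whose number we denote by $c(\delta\cup\delta')$. A common edge counts as a cycle, which we call \emph{trivial}. A \emph{$2$-break} replaces two edges of a matching with two other edges on the same four vertices. It changes the number of cycles by at most $1$.

We follow the notation of~\cite{GL}. Let $S_n$ and $S_n^\pm$ be the sets of unsigned and signed permutations of $n$ elements. Given $\pi\in S_n^\pm$, replace each element $+i$ with $2i-1,2i$ and each element $-i$ with $2i,2i-1$. Frame the result by $0$ and $2n+1$ to obtain a sequence $\pi'_0,\ldots,\pi'_{2n+1}$. On $V=\{0,\ldots,2n+1\}$, define
\begin{align*}
\delta_B(\pi)&=\{\{\pi'_{2i},\pi'_{2i+1}\}\mid 0\le i\le n\},\\
\delta_G&=\{\{2i,2i+1\}\mid 0\le i\le n\},\\
\overline{\delta_G}&=\{\{2i-1,2i\}\mid 1\le i\le n\}\cup\{\{0,2n+1\}\}.
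\end{align*}
The \emph{breakpoint graph} of $\pi$ is $BG(\pi)=\delta_B(\pi)\cup\delta_G$. The edges of $\delta_B(\pi)$ are \emph{black} and those of $\delta_G$ are \emph{grey}.

\begin{lemma}[\cite{GL}]\label{lem:ham}
The map $\pi\mapsto\delta_B(\pi)$ is a bijection from $S_n^\pm$ onto the perfect matchings $\delta$ of $V$ with $c(\delta\cup\overline{\delta_G})=1$.
\end{lemma}

A uniform perfect matching of $V$ has this property with probability $2^nn!/(2n+1)!!\ge 1/(2n+1)$. Events of overwhelming probability therefore remain so when a fixed number of independent matchings are conditioned to have it.

\begin{definition}
A \emph{reversal} reverses a segment of a permutation, and a \emph{signed reversal} also changes the signs in that segment. For $\pi\in S_n$, $rd(\pi)$ is the least number of reversals that sort $\pi$. For $\sigma,\pi\in S_n^\pm$, $srd(\sigma,\pi)$ is the least number of signed reversals that turn $\sigma$ into $\pi$, and the \emph{DCJ distance}~\cite{YAF} is
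\[
dcj(\sigma,\pi)=n+1-c(\delta_B(\sigma)\cup\delta_B(\pi)).
\]
\end{definition}

\begin{theorem}[\cite{HP}]\label{thm:HP}
If $\sigma$ has $h$ hurdles with respect to $\pi$, then
\[
dcj(\sigma,\pi)\le srd(\sigma,\pi)\le dcj(\sigma,\pi)+h+1.
\]
\end{theorem}

We need only the following standard properties of hurdles~\cite{HP,BMS}. Relabel the elements so that $\pi$ is the identity. Each hurdle has a \emph{span}, which is a run of consecutive black edges of $\sigma$.
\begin{enumerate}
\item[(H1)] Every cycle that meets a span is contained in it, and at least one of these cycles is nontrivial.
\item[(H2)] At least two elements lie between the first and last edges of a span, and the absolute values of all these elements form an interval of integers.
\item[(H3)] Distinct hurdles have distinct spans. Apart from at most one, the spans are pairwise disjoint.
\end{enumerate}

\section{Cycle statistics}

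We collect two standard facts about random matchings.

\begin{lemma}\label{lem:count}
Let $\delta$ be a fixed perfect matching with $M$ edges, and $\delta'$ a uniform perfect matching of the same set.
\begin{enumerate}
\item For every integer $y\ge1$ and every $s$,
\[
\PP(c(\delta\cup\delta')\ge s)\le (2y)^{-s}\,\E\,(2y)^{c(\delta\cup\delta')}
\le (2y)^{1-s}\left(\frac{e(M+y)}{y}\right)^{y}.
\]
\item At most $(eM^2/d)^d$ perfect matchings form exactly $M-d$ cycles with $\delta$. For $d=0$ this bound is read as $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the edges of $\delta'$ one by one, always matching the first unmatched vertex. When there are $2i+1$ choices, exactly one closes a cycle. Hence
\[
\sum_{\delta'}z^{c(\delta\cup\delta')}=\prod_{i=0}^{M-1}(z+2i).
\]
It follows that $\E(2y)^{c(\delta\cup\delta')}\le 2y\prod_{i=1}^{M-1}(1+y/i)=2y\binom{M-1+y}{y}$, and Markov's inequality gives the first claim. The coefficient of $z^{M-d}$ is at most $(\sum_i2i)^d/d!\le M^{2d}/d!$, which gives the second.
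\end{proof}

Taking $y=1$ shows that $c(\delta\cup\delta')\le\log^2M$ with overwhelming probability. The second fact is Azuma's inequality for the martingale that reveals one edge at a time (see~\cite{Wo}).

\begin{lemma}\label{lem:azuma}
Let $Y$ be a function of independent uniform perfect matchings with $M$ edges in total. If a $2$-break changes $Y$ by at most $1$, then
$\PP(|Y-\E Y|\ge t)\le2\exp(-t^2/(2M))$.
\end{lemma}

\section{The largest number of cycles}

\subsection{Preliminaries}

\begin{definition}
A \emph{switching system} $\mathcal S$ of order $N$ consists of $4N$ \emph{ends}, a perfect matching $E$ of the ends, and a partition of the ends into $N$ \emph{sites}. Each site is made of two \emph{sides} of two ends each. A \emph{setting} is a perfect matching $\varphi$ of the ends in which every pair joins the two sides of a site. These pairs are called \emph{passages}. We write
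\[
c^*(\mathcal S)=\max_\varphi c(E\cup\varphi).
\]
\end{definition}

Each site can be set in two ways, so there are $2^N$ settings. We use two random models, both with fixed sites. In the \emph{plain} model, $E$ is uniform. In the \emph{coloured} model, each site has a black side and a grey side, and $E$ is the union of independent uniform perfect matchings of the black ends and of the grey ends. Let
\[
\eta(N)=\frac{N\sqrt{\log\log N}}{(\log N)^{3/2}}=o\!\left(\frac N{\log N}\right).
\]

\begin{theorem}\label{thm:main}
In both models, $c^*(\mathcal S)=N/\log_2N+O(\eta(N))$, in expectation and with overwhelming probability.
\end{theorem}

The upper bound is a first moment calculation.

\begin{lemma}\label{lem:upper}
In both models, $\E\, c^*(\mathcal S)\le N/\log_2N+O(\eta(N))$.
\end{lemma}
\begin{proof}
For a fixed setting, Lemma~\ref{lem:count} applies with $M=2N$ in the plain model. It applies with $M=N$ in the coloured model, because the grey edges and the passages together induce a matching of the black ends. Take $y=\lceil N/\log N\rceil$ and sum over all settings:
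\[
\log_2\PP(c^*\ge s)\le N+O\!\left(\frac{N\log\log N}{\log N}\right)-s\,(\log_2N-O(\log\log N)).
\]
This probability is at most $1/N$ for $s=N/\log_2N+CN\log\log N/\log^2N$, where $C$ is a large constant. Since $c^*\le2N$, the claim follows.
\end{proof}

For the lower bound we change our point of view. Permuting the ends at random, preserving colours if there are any, allows us to regard $E$ as fixed and the sites as uniformly random. We also draw a uniform setting $\varphi$. The pair $(\mathcal S,\varphi)$ can then be generated as follows.
\begin{enumerate}
\item Choose a uniform perfect matching $\varphi$ of the ends. In the coloured model it must join black ends to grey ends.
\item Pair up the $2N$ passages of $\varphi$ uniformly. Paired passages are \emph{linked}, and form a site.
\item Split each site into two sides, so that both passages join the two sides. In the plain model, choose uniformly one of the two ways of doing this. In the coloured model, the split is given by the colours.
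\end{enumerate}
Let $\theta=2$ in the plain model and $\theta=1$ in the coloured model.

\subsection{Planting short cycles}

Set
\[
k=\lceil\log_2N+5\log_2\log_2N\rceil,\qquad \kappa=k+1+4\sqrt{k\log k},
\]
so that $N2^{-k}=O(k^{-5})$. Starting from $R_1=2N$, let $p_j=R_j/(2N)$, let $L_j$ be the least even integer with $p_jL_j\ge\kappa$, and let $R_{j+1}=R_j-L_j$. We stop at the last index $m$ with $p_m\ge1/k$. For $j\le m$ we thus have
\[
L_j=O(k^2),\qquad R_j\ge 2N/k.
\]
All estimates below are uniform in $j\le m$.

Since $p_j^2-p_{j+1}^2\le p_jL_j/N\le(\kappa+2)/N$, summing over $j$ gives $m\ge(1-k^{-2})N/(\kappa+2)$. Since also $L_j\ge\kappa$, we obtain
\begin{equation}\label{eq:m}
\frac N{\log_2N}-O(\eta(N))\le m\le\frac{2N}{k}.
\end{equation}

A \emph{rooted cycle} is a cycle with a distinguished end. We read it from that end, starting along the edge of $E$. Its \emph{length} is its number of passages. For $j=1,2,\ldots$, choose a uniform end not on $\gamma_1,\ldots,\gamma_{j-1}$, and let $\gamma_j$ be the cycle of $E\cup\varphi$ rooted there. Let $A$ be the event that $\gamma_j$ has length $L_j$ for all $j\le m$. We write $\PP^*$ and $\E^*$ for probability and expectation conditional on $A$.

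Under $\PP^*$ we always have $c^*(\mathcal S)\ge m$. Moreover, $A$ depends only on $\varphi$ and the roots. Given these, \emph{the links and splits are still uniform under $\PP^*$}.

\begin{lemma}\label{lem:q}
We have $\PP(A)=q_1\cdots q_m$, where $q_j\ge(1-O(L_j/R_j))/(\theta R_j)$.
\end{lemma}
\begin{proof}
Condition on $\gamma_1,\ldots,\gamma_{j-1}$, of the prescribed lengths, and write $R=R_j$ and $L=L_j$. The rest of $\varphi$ is uniform. Reveal it along $\gamma_j$. In the plain model, the $i$th passage closes the cycle with probability $1/(2R-2i+1)$. In the coloured model, it does so with probability $1/(R-i+1)$ if $i$ is even, and $0$ otherwise. The probability $q_j$ that the cycle closes at passage $L$ therefore depends only on $R$ and $L$, and satisfies the stated bound.
\end{proof}

Now fix $\mathcal S$ and $\gamma_1,\ldots,\gamma_{j-1}$, of the prescribed lengths, and leave the rest of $\varphi$ random. For a possible value $\gamma$ of $\gamma_j$, let $f_j(\gamma)$ be the number of sites met by $\gamma$ and by no earlier cycle. Under $\PP$, the sites not yet met are set independently and uniformly. The conditional probability that $\gamma_j=\gamma$ is therefore
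\[
w_j(\gamma)=\frac{2^{-f_j(\gamma)}}{2R_j}.
\]
In particular $\sum_\gamma w_j(\gamma)=1$, and for every outcome in $A$,
\begin{equation}\label{eq:planted}
\PP^*(\mathcal S,\gamma_1,\ldots,\gamma_m)=\PP(\mathcal S)\prod_{j=1}^m\frac{w_j(\gamma_j)}{q_j}.
\end{equation}

\begin{definition}
A possible value $\gamma$ of $\gamma_j$ is \emph{good} if it has length $L_j$, meets $L_j$ distinct sites, and satisfies $f_j(\gamma)\ge k$. We let $X_j$ be the sum of $w_j(\gamma)$ over all good $\gamma$.
\end{definition}

Note that $X_j$ is a function of $\mathcal S$ and $\gamma_1,\ldots,\gamma_{j-1}$. In the next two proofs we condition on $\varphi$ and the roots, and drop the index $j$ from $L_j$ and $R_j$. We let $\mathcal R$ be the set of the $R$ passages of $\varphi$ that are not on $\gamma_1,\ldots,\gamma_{j-1}$. A site has not been met by these cycles exactly when both of its passages are in $\mathcal R$.

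\begin{lemma}\label{lem:good}
We have $\PP^*(\gamma_j\text{ is not good})=O(k^{-7})$.
\end{lemma}
\begin{proof}
The probability that some two passages of $\gamma_j$ are linked is $O(L^2/N)$. If no two are, then $f_j(\gamma_j)$ equals the number $Z$ of passages of $\gamma_j$ whose partner is in $\mathcal R$.

Reveal these partners one at a time. Each is in $\mathcal R$ with conditional probability at least $(R-2L)/(2N)$. Thus $Z$ dominates a binomial variable with mean $\mu\ge\kappa-L^2/N\ge k+4\sqrt{k\log k}$. By Chernoff's bound,
\[
\PP^*(Z<k)\le\exp\left(-\frac{(\mu-k)^2}{2\mu}\right)\le k^{-7}.\qedhere
\]
\end{proof}

\subsection{Counting competing cycles}

The next lemma is the key estimate. It shows that, even after all $m$ cycles have been planted, the expected weight of the good cycles hardly exceeds $q_j$.

\begin{lemma}\label{lem:X}
We have $\E^*X_j\le(1+O(k^{-5}))\,q_j$.
\end{lemma}
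\begin{proof}
A good cycle crosses each of its sites in one of two ways. It either goes \emph{straight} along a passage of $\varphi$, or \emph{jumps} from an end of a passage to an end of the linked passage. All passages involved are in $\mathcal R$.

A good cycle without jumps is determined by its root and has weight at most $2^{-k}/(2R)$. These cycles contribute at most $2^{-k}$ to $X_j$.

Now consider $t\ge1$ jumps. We list the candidate cycles using only $E$ and $\varphi$. There are $2R$ choices for the root and $\binom Lt$ choices for the positions of the jumps. Each of the first $t-1$ jumps has at most $\theta R$ possible exit ends, since in the coloured model a jump must change colour. The exit end of the last jump is forced: it is found by following $E\cup\varphi$ backwards from the root for the required number of steps. Hence there are at most
\[
2R\binom Lt(\theta R)^{t-1}
\]
candidates.

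A candidate can be good only if its $L-t$ straight passages and the $2t$ passages of its jumps are all distinct. Its $t$ links must also be present, with splits that allow the jumps. This has probability at most $(\theta(2N-2L))^{-t}$. Each jump contributes a factor $1/2$ to the weight.

Given these links, reveal the partners of the straight passages one at a time, and discard the candidate if two straight passages are linked. At each step there are at least $2N-2L$ possible partners. At most $R$ of them are in $\mathcal R$ and contribute a factor $1/2$ to the weight. At most $2N-R$ are outside $\mathcal R$ and contribute a factor $1$. The expected factor at each step is thus at most $(2N-R/2)/(2N-2L)$.

The expected weight of the good cycles with at least one jump is therefore at most
\[
\frac1{\theta R}\sum_{t=1}^L\binom Lt\frac{(R/2)^t\,(2N-R/2)^{L-t}}{(2N-2L)^L}
\le\frac1{\theta R}\left(1-\frac LN\right)^{-L}.
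\]
By Lemma~\ref{lem:q}, $\E^*X_j/q_j\le1+O(N2^{-k}+L^2/R)=1+O(k^{-5})$.
\end{proof}

\subsection{Removing the conditioning}

\begin{proposition}\label{prop:small}
In both models, $\PP(c^*(\mathcal S)\ge m)\ge\exp(-O(N/k^6))$.
\end{proposition}
\begin{proof}
Let $\varepsilon=k^{-5}$. Given $\mathcal S$ and $\gamma_1,\ldots,\gamma_{j-1}$, define
\[
Q_j(\gamma)=\begin{cases}(1-\varepsilon)\,w_j(\gamma)/X_j&\text{if $\gamma$ is good,}\\
\varepsilon\, w_j(\gamma)&\text{otherwise.}\end{cases}
\]
Then $\sum_\gamma Q_j(\gamma)\le1$. For a fixed system, the products $\prod_jQ_j(\gamma_j)$ therefore sum to at most $1$ over all sequences with the prescribed lengths. Such a sequence exists only if $c^*(\mathcal S)\ge m$. By~\eqref{eq:planted} and Jensen's inequality,
\begin{align*}
\PP(c^*\ge m)&\ge\sum_{\mathcal S,\gamma_1,\ldots,\gamma_m}\PP(\mathcal S)\prod_jQ_j(\gamma_j)
=\E^*\prod_j\frac{q_jQ_j(\gamma_j)}{w_j(\gamma_j)}\\
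&\ge\exp\left(-\sum_{j=1}^m\E^*\log\frac{w_j(\gamma_j)}{q_jQ_j(\gamma_j)}\right).
\end{align*}
If $\gamma_j$ is good, the last ratio is $X_j/((1-\varepsilon)q_j)$, and we use $\log x\le x-1$. Otherwise it is $1/(\varepsilon q_j)$, whose logarithm is $O(k)$. The $j$th expectation is thus at most
\[
\frac{\E^*X_j}{(1-\varepsilon)q_j}-1+O(k)\,\PP^*(\gamma_j\text{ is not good}).
\]
This is $O(k^{-5})$ by Lemmas~\ref{lem:good} and~\ref{lem:X}. There are $m\le2N/k$ terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Return to the description with fixed sites and random $E$. A $2$-break on $E$ changes $c(E\cup\varphi)$ by at most $1$ for every setting, so it changes $c^*$ by at most $1$. If $\E c^*<m$, then Proposition~\ref{prop:small} and Lemma~\ref{lem:azuma} give
\[
\exp(-O(N/k^6))\le2\exp\left(-\frac{(m-\E c^*)^2}{4N}\right).
\]
Hence $\E c^*\ge m-O(N/k^3)$. With~\eqref{eq:m} and Lemma~\ref{lem:upper}, this proves the estimate for the mean. Lemma~\ref{lem:azuma} with $t=\eta(N)$ completes the proof.
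\end{proof}

\section{Applications: distances and medians of random permutations}

Throughout this section, $N=n+1$.

\subsection{The unsigned case}

\begin{theorem}\label{thm:rd}
Let $\pi$ be uniform in $S_n$. In expectation, and with probability tending to $1$,
\[
rd(\pi)=n-\frac n{\log_2n}+O\!\left(\frac{n\sqrt{\log\log n}}{(\log n)^{3/2}}\right).
\]
\end{theorem}
\begin{proof}
Let $c^*(\pi)$ be the maximum of $c(BG(\sigma))$ over the $2^n$ signings $\sigma$ of $\pi$. Caprara~\cite{CapTight} showed that the lower bound $N-c^*(\pi)$ on $rd(\pi)$ is almost always tight. We need only the following simple estimate.

A sorting sequence for a signing of $\pi$ also sorts $\pi$. Conversely, running a sorting sequence for $\pi$ backwards from the signed identity produces a signing of $\pi$. Hence $rd(\pi)$ is the least signed reversal distance from a signing of $\pi$ to the identity. Let $I(\pi)$ count the segments of $\pi$, of length at least $2$, whose elements form an interval of integers. By Theorem~\ref{thm:HP}, (H2) and (H3),
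\[
N-c^*(\pi)\le rd(\pi)\le N-c^*(\pi)+I(\pi)+1.
\]
Moreover, $\E I(\pi)=\sum_{s=2}^n(n-s+1)^2/\binom ns=O(1)$. It remains to estimate $c^*(\pi)$.

Give $\pi$ uniform signs, obtaining $\sigma$. Take a black and a grey copy of $V$, carrying the matchings $\delta_B(\sigma)$ and $\delta_G$ respectively. For each edge of $\overline{\delta_G}$, let its two copies be the sides of a site. This defines a switching system $\mathcal S$ of order $N$. The setting that joins each vertex to its copy gives the cycles of $BG(\sigma)$. Resetting the site $\{2i-1,2i\}$ amounts to changing the sign of $i$, and resetting the site $\{0,2n+1\}$ is a single $2$-break. Therefore
\[
c^*(\pi)\le c^*(\mathcal S)\le c^*(\pi)+1.
\]

Now condition the coloured model on the event that, in each colour, the edges and the sides form a single cycle. This event has probability at least $(2N)^{-2}$. We may relabel the sites and the grey ends, using the grey matching only, so that it becomes $\delta_G$. By Lemma~\ref{lem:ham}, the result is distributed as $\mathcal S$. Theorem~\ref{thm:main} thus gives $c^*(\pi)=N/\log_2N+O(\eta(N))$ with overwhelming probability, and hence also in expectation.
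\end{proof}

This accounts for the discrepancy observed in~\cite{GL}. The breakpoint graph used there has about $\log n$ cycles, whereas the best signing has about $n/\log_2n$.

\subsection{The signed case}

\begin{definition}
Let $\Delta$ be $dcj$ or $srd$, and let $\pi^1,\ldots,\pi^r\in S_n^\pm$. The \emph{score} of $\sigma\in S_n^\pm$ is $\sum_i\Delta(\sigma,\pi^i)$, and its \emph{gain} is $(r-1)N$ minus its score. A \emph{median} is a signed permutation of minimum score.
\end{definition}

By Lemma~\ref{lem:count}, random inputs have gain at most $O(\log^2n)$ with overwhelming probability.

\begin{theorem}\label{thm:median}
For every $r\ge3$ there are constants $\alpha_r,C_r>0$ with the following property. Let $\Delta$ be $dcj$ or $srd$, and let $\pi^1,\ldots,\pi^r$ be independent and uniform in $S_n^\pm$. With overwhelming probability, every median $\sigma$ satisfies:
\begin{enumerate}
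\item its gain lies between $(\frac12-o(1))\,n/\log_2n$ and $C_r\,n/\log_2n$;
\item $\Delta(\sigma,\pi^i)\ge\alpha_rn$ for all $i$.
\end{enumerate}
One can take $C_3=5$ and $\alpha_3=1/40$.
\end{theorem}

We first work with independent uniform perfect matchings $\delta_1,\ldots,\delta_r$ of $V$. For any perfect matching $\mu$ of $V$, put
\[
T(\mu)=\sum_{i=1}^rc(\mu\cup\delta_i)-N.
\]
When $\mu=\delta_B(\sigma)$ and $\delta_i=\delta_B(\pi^i)$, this is the gain of $\sigma$ for $dcj$, and an upper bound on its gain for $srd$.

\begin{lemma}\label{lem:construct}
With overwhelming probability, $\max_\mu T(\mu)\ge(\frac12-o(1))N/\log_2N$.
\end{lemma}
\begin{proof}
Fix $\delta_2$ and $\delta_3$. We may assume that they form at most $\log^2N$ cycles. Cut each cycle into vertex-disjoint paths $v_1v_2v_3v_4$ with $v_1v_2,v_3v_4\in\delta_2$ and $v_2v_3\in\delta_3$. At most one edge of $\delta_2$ is left over in each cycle, and we put these edges in $\mu$. The number of paths is $N'=N/2-O(\log^2N)$.

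Make each path a site, with sides $\{v_1,v_3\}$ and $\{v_2,v_4\}$, and complete $\mu$ with any setting. The choice $\{v_1v_2,v_3v_4\}$ gives two trivial cycles with $\delta_2$. The choice $\{v_2v_3,v_1v_4\}$ gives a trivial cycle with $\delta_3$ and the cycle $v_1v_2v_3v_4$ with $\delta_2$. Each leftover edge gives one more cycle. Whatever the setting, we therefore have
\[
c(\mu\cup\delta_2)+c(\mu\cup\delta_3)\ge N.
\]

Following $\delta_1$ through the leftover edges induces a perfect matching $E$ of the $4N'$ ends, which is uniform by symmetry. This is the plain model of order $N'$. By Theorem~\ref{thm:main}, some setting gives $c(\mu\cup\delta_1)\ge(1-o(1))N'/\log_2N'$.
\end{proof}

\begin{lemma}\label{lem:corner}
Fix $0<\alpha\le1$, $0<\zeta\le\frac12$ and a constant $b>\psi(\alpha,\zeta)$, where
\[
\psi(\alpha,\zeta)=\alpha\log\frac e{2\alpha\zeta}+(r-1)\,\zeta\log\frac{e(1+\zeta)}\zeta.
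\]
With overwhelming probability, $T(\mu)<bN/\log N$ for every $\mu$ such that $c(\mu\cup\delta_i)\ge(1-\alpha)N$ for some $i$.
\end{lemma}
\begin{proof}
It suffices to treat $i=1$. Fix $\delta_1$, and let $g=bN/\log N$ and $y=\lceil\zeta N\rceil$. If $c(\mu\cup\delta_1)=N-d$, then $T(\mu)\ge g$ means that $\sum_{i\ge2}c(\mu\cup\delta_i)\ge d+g$. By Lemma~\ref{lem:count} and independence, the expected number of such $\mu$ is at most
\[
\left(\frac{eN^2}d\right)^d(2y)^{-d-g}\left[2y\left(\frac{e(N+y)}y\right)^y\right]^{r-1}.
\]
The function $(eN/(2\zeta d))^d$ increases for $d\le N$. Summing over $d\le\alpha N$ thus gives at most
\[
\exp\bigl((\psi(\alpha,\zeta)+o(1))N-g\log(2y)\bigr)=\exp\bigl((\psi(\alpha,\zeta)-b+o(1))N\bigr).\qedhere
\]
\end{proof}

The matching of Lemma~\ref{lem:construct} need not come from a permutation, and $T$ ignores hurdles. Both defects can be repaired cheaply.

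\begin{lemma}\label{lem:repair}
Let $\pi^1,\ldots,\pi^r$ be independent and uniform in $S_n^\pm$. With overwhelming probability, some $\sigma\in S_n^\pm$ has gain at least $(\frac12-o(1))N/\log_2N$ for $srd$, and hence for $dcj$.
\end{lemma}
\begin{proof}
Draw independent uniform perfect matchings $\delta_1,\ldots,\delta_r,\omega$. Choose $\mu$ maximising $T$, without looking at $\omega$. We establish two properties that hold with overwhelming probability. The first is that $c(\mu\cup\omega)\le\log^2N$, by Lemma~\ref{lem:count}.

For the second, fix $i$ and condition on $\delta_1,\ldots,\delta_r$. Let $U$ be the set of vertices on nontrivial cycles of $\mu\cup\delta_i$, and write $|U|=2D$. Following $\omega$ through the common edges of $\mu$ and $\delta_i$ induces a uniform perfect matching $\omega'$ of $U$. Call a set of $2j$ vertices of $U$ \emph{closed} if $2\le j\le\log^2N$, it is a union of cycles of $\mu\cup\delta_i$, and it contains at least $j-1$ edges of $\omega'$. We claim that every family of pairwise disjoint closed sets has at most $\sqrt N$ members.

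This is clear if $D\le\sqrt N$. Otherwise, let $s=\lceil\log^2N\rceil$. A nontrivial cycle has at least four vertices, so at most $D^{j/2}$ unions of cycles have $2j$ vertices. In each of them there are at most $(2j)^{2j}$ ways to prescribe $j-1$ edges. When $O(\log^4N)$ disjoint edges are prescribed, each lies in $\omega'$ with conditional probability at most $1/D$. The expected number of families of $s$ disjoint closed sets is therefore at most
\[
\frac1{s!}\left(\sum_{2\le j\le\log^2N}(2j)^{2j}D^{1-j/2}\right)^s.
\]
The sum is $O(1)$, since for $j\ge3$ its terms are at most $(4N^{-1/12}\log^4N)^j$. This proves the claim.

Now relabel $V$, using only $\omega$, so that $\omega=\overline{\delta_G}$. Condition on $c(\delta_i\cup\omega)=1$ for all $i$. By Lemma~\ref{lem:ham}, we have $\delta_i=\delta_B(\pi^i)$ for independent uniform $\pi^i$. Both properties, and the conclusion of Lemma~\ref{lem:construct}, still hold with overwhelming probability.

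At most $\log^2N$ $2$-breaks on $\mu$ merge all cycles of $\mu\cup\omega$. The resulting matching is $\delta_B(\sigma)$ for some $\sigma\in S_n^\pm$, and $T$ decreases by at most $r\log^2N$.

Finally, consider the hurdles of $\sigma$ with respect to $\pi^i$. By (H3), after discarding at most one, their spans are disjoint. At most $4\log^2N$ spans contain a vertex affected by the $2$-breaks. At most $N/\log^2N$ spans contain more than $\log^2N$ black edges of nontrivial cycles. In any other span, the vertices of the nontrivial cycles form a closed set. Indeed, they form a union of cycles by (H1), and successive black edges of these cycles are joined by edges of $\omega'$. There are thus $O(N/\log^2N)$ hurdles, and Theorem~\ref{thm:HP} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
By Lemma~\ref{lem:ham}, Lemma~\ref{lem:corner} remains valid for $\delta_i=\delta_B(\pi^i)$. The lower bound on the gain is Lemma~\ref{lem:repair}, and the upper bound is Lemma~\ref{lem:corner} with $\alpha=1$.

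Since $\psi(\alpha,\alpha)\to0$ as $\alpha\to0$, we can choose $\alpha_r$, $\zeta$ and $b$ such that $\psi(\alpha_r,\zeta)<b<\frac12\log2$. Suppose that $\Delta(\sigma,\pi^i)\le\alpha_rN$ for some $i$. Then $dcj(\sigma,\pi^i)\le\alpha_rN$ as well. By Lemma~\ref{lem:corner}, the gain of $\sigma$ is less than $(b/\log2)\,N/\log_2N$. This is smaller than the gain provided by Lemma~\ref{lem:repair}, so $\sigma$ is not a median.

For $r=3$, we have $\psi(1,\frac15)<3.04<5\log2$ and $\psi(\frac1{40},\frac1{200})<0.30<\frac12\log2$, which gives the stated constants.
\end{proof}

For $dcj$, Lemmas~\ref{lem:construct} and~\ref{lem:corner} give the same conclusions when the median may be any perfect matching of $V$, that is, when it may have additional circular chromosomes.

\section{Conclusions}

We determined the largest number of cycles in a random switching system to first order. This gave the second-order term of the reversal distance of a random unsigned permutation. It also showed that DCJ and signed reversal medians of random genomes stay at linear distance from all inputs, although the inputs themselves have score within a factor $1+o(1)$ of the optimum. Our argument relies on cycles, and says nothing about the original conjecture of~\cite{HS} for the breakpoint distance.

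Several questions remain. We did not determine the constant in the gain of a median, which for three genomes lies between $1/2$ and $5$. Nor do we know whether medians are asymptotically equidistant from the three inputs, which would place them at distance $(2/3+o(1))n$ from each.

Finally, our proof is not constructive. It suggests a greedy procedure that repeatedly closes a cycle after fixing about $\log_2n$ new signs. It would be interesting to know whether this, or any other polynomial-time algorithm, sorts almost all permutations with $n-(1-o(1))n/\log_2n$ reversals.

\begin{thebibliography}{99}
\bibitem{AC} D. Achlioptas, A. Coja-Oghlan, Algorithmic barriers from phase transitions, Proc. 49th FOCS (2008) 793--802.
\bibitem{BP} V. Bafna, P. A. Pevzner, Genome rearrangements and sorting by reversals, SIAM J. Comput. 25 (1996) 272--289.
\bibitem{BMS} A. Bergeron, J. Mixtacki, J. Stoye, The inversion distance problem, in: Mathematics of Evolution and Phylogeny, Oxford University Press, 2005.
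\bibitem{Cap} A. Caprara, Sorting permutations by reversals and Eulerian cycle decompositions, SIAM J. Discrete Math. 12 (1999) 91--110.
\bibitem{CapTight} A. Caprara, On the tightness of the alternating-cycle lower bound for sorting by reversals, J. Comb. Optim. 3 (1999) 149--182.
\bibitem{CapMed} A. Caprara, The reversal median problem, INFORMS J. Comput. 15 (2003) 93--113.
\bibitem{DL} J.-P. Doignon, A. Labarre, On Hultman numbers, J. Integer Seq. 10 (2007), Article 07.6.2.
\bibitem{Fr} A. M. Frieze, On the independence number of random graphs, Discrete Math. 81 (1990) 171--175.
\bibitem{GL} S. Grusea, A. Labarre, The distribution of cycles in breakpoint graphs of signed permutations, Discrete Appl. Math. 161 (2013) 1448--1466; arXiv:1104.3353.
\bibitem{GJS} R. Gurau, F. Joos, B. Sudakov, The large $N$ factorization does not hold for random multi-trace observables in random tensor models, Lett. Math. Phys. 115 (2025).
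\bibitem{HS} M. Haghighi, D. Sankoff, Medians seek the corners, and other conjectures, BMC Bioinformatics 13, Suppl. 19 (2012) S5.
\bibitem{HP} S. Hannenhalli, P. A. Pevzner, Transforming cabbage into turnip: polynomial algorithm for sorting signed permutations by reversals, J. ACM 46 (1999) 1--27.
\bibitem{JJS} A. Jamshidpey, A. Jamshidpey, D. Sankoff, Sets of medians in the non-geodesic pseudometric space of unsigned genomes with breakpoints, BMC Genomics 15, Suppl. 6 (2014) S3.
\bibitem{KS} J. Kececioglu, D. Sankoff, Exact and approximation algorithms for sorting by reversals, with application to genome rearrangement, Algorithmica 13 (1995) 180--210.
\bibitem{TZS} E. Tannier, C. Zheng, D. Sankoff, Multichromosomal median and halving problems under different genomic distances, BMC Bioinformatics 10 (2009) 120.
\bibitem{Wo} N. C. Wormald, Models of random regular graphs, in: Surveys in Combinatorics 1999, Cambridge University Press, 239--298.
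\bibitem{YAF} S. Yancopoulos, O. Attie, R. Friedberg, Efficient sorting of genomic permutations by translocation, inversion and block interchange, Bioinformatics 21 (2005) 3340--3346.
\end{thebibliography}

\end{document}
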